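\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{TheoremWF}{Extendibility of $\omega^*$}
\newtheorem*{TheoremSc}{Extendibility of $\eta$}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\pica}{\Pi^1_1\mbox{-}\mathsf{CA}_0}
\newcommand{\sac}{\Sigma^1_1\mbox{-}\mathsf{AC}_0}
\newcommand{\rt}{\mathsf{RT}^2_2}
\newcommand{\ads}{\mathsf{ADS}}
\newcommand{\sads}{\mathsf{SADS}}
\newcommand{\cac}{\mathsf{CAC}}
\newcommand{\extw}{\mathsf{EXT}(\omega^*)}
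\newcommand{\exte}{\mathsf{EXT}(\eta)}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Str}{\Nb^{<\Nb}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\da}{{\downarrow}}
\newcommand{\smf}{\smallfrown}
\DeclareMathOperator{\Desc}{Desc}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\En}{En}
\DeclareMathOperator{\Last}{Last}
\DeclareMathOperator{\Occ}{Occ}
\DeclareMathOperator{\Two}{Two}

\title[Linear extensions without arithmetical comprehension]{Well-founded and scattered linear extensions without arithmetical comprehension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the axiomatic strength of two classical refinements of Szpilrajn's theorem.  \emph{Every well-founded partial order has a well-founded linear extension.  Every scattered partial order has a scattered linear extension.}  Our main result is that both statements hold in an $\omega$-model that omits any prescribed countable family of non-computable sets.  It follows that the first statement lies strictly between $\wkl$ and $\aca$ and that the second is incomparable with $\aca$.  Whether either statement implies $\aca$ was left open by the 2003 analysis of Downey, Hirschfeldt, Lempp, and Solomon.  We also show that the two statements together do not imply the stable ascending/descending sequence principle.  Each is therefore incomparable with Ramsey's theorem for pairs and with the Rival--Sands theorem for partial orders.  The proofs use a $\sigma$-ideal on Baire space that lets us keep a linear order well-founded, or scattered, throughout an iterated forcing construction.
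\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Most of the theorems analyzed in reverse mathematics are either provable in $\rca$ or equivalent to one of $\wkl$, $\aca$, $\atr$, and $\pica$.  Many exceptions are known, but a large share of them were formulated by logicians in the study of Ramsey's theorem for pairs.  Fiori-Carones, Marcone, Shafer, and Sold\`a~\cite{FMSS} found an exception in the literature on partial orders.  They showed that a theorem of Rival and Sands about chains in partial orders of finite width is equivalent to the ascending/descending sequence principle plus $\Sigma^0_2$ induction.  Here we show that two older theorems about chains in partial orders are also exceptions, and that they occupy very different positions from that of the Rival--Sands theorem.

By Szpilrajn's theorem, every partial order has a linear extension.  An order-type is \emph{extendible} if every partial order with no chain of that type has a linear extension with no chain of that type.  The basic examples are the type $\omega^*$ of the negative integers and the type $\eta$ of the rationals.  Both go back to the 1960s (see~\cite{Bonnet,BonnetPouzet}).

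\begin{TheoremWF}
Every well-founded partial order has a well-founded linear extension.
\end{TheoremWF}

\begin{TheoremSc}
Every scattered partial order has a scattered linear extension.
\end{TheoremSc}

We write $\extw$ and $\exte$ for these statements about countable partial orders.  Downey, Hirschfeldt, Lempp, and Solomon~\cite{DHLS} studied them alongside the extendibility of the order-type of the integers, which they proved equivalent to $\atr$.  For the other two types they obtained only bounds.  They showed that $\extw$ is provable in $\aca$ and is strictly stronger than $\wkl$, which leaves open whether it is equivalent to $\aca$.  They showed that $\exte$ is not provable in $\wkl$, and they gave an argument of Becker that proves it in $\pica$.  Montalb\'an~\cite{MontalbanJullien} lowered the upper bound for $\exte$ to $\atr$ plus $\Sigma^1_1$ induction.  He also reports a theorem of J.~Miller that $\exte$ implies $\atr$ over $\sac$.  To our knowledge, no better lower bounds have been found for either statement.

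This evidence suggests that $\extw$ is equivalent to $\aca$ and that $\exte$ is at the level of $\atr$.  We show that both suggestions are false.  Our results, collected in Corollary~\ref{cor-models} and Theorem~\ref{thm-summary}, are as follows.

\begin{itemize}
\item Every countable family of non-computable sets is omitted by some $\omega$-model of $\wkl + \extw + \exte$.

\medskip

\item $\extw$ lies strictly between $\wkl$ and $\aca$.

\medskip

\item $\exte$ is incomparable with $\aca$.  In particular, the base theory $\sac$ in Miller's theorem cannot be replaced by $\rca$ or by $\wkl$.

\medskip

\item Each of $\extw$ and $\exte$ is incomparable with the ascending/descending sequence principle, with its stable version, with Ramsey's theorem for pairs, and with the Rival--Sands theorem for partial orders.
\end{itemize}

The main obstacle is the logical form of the two statements.  A homogeneous set for a coloring remains homogeneous in every larger model.  A linear extension that is well-founded in one model may acquire a descending sequence in the next.  Thus when we add a linear extension $L$, we must promise that no later step adds a descending sequence to $L$.  The later steps include some that deliberately add descending sequences to other partial orders.

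We express these promises by means of a $\sigma$-ideal of \emph{negligible} subsets of Baire space.  If the descending sequences of a partial order $P$ do not form a negligible set, then one of them can be added without breaking any earlier promise.  If they do, then we show that the descending sequences of a generic linear extension of $P$ also form a negligible set, and this is the new promise.  Embeddings of the rationals are treated according to the same plan.

The definition of the $\sigma$-ideal is an abstract form of the \emph{forcing questions} of Monin and Patey~\cite{MoninPatey}.  We use the forcing with $\Pi^0_1$ classes of Jockusch and Soare~\cite{JockuschSoare}.  The device of replacing a complicated set by a $\Pi^0_1$ class of candidates comes from the cone avoidance proofs of Seetapun~\cite{SeetapunSlaman} and of Dzhafarov and Jockusch~\cite{DzhafarovJockusch}.  Lemma~\ref{lem-split} is an effective counterpart of the splitting step in the classical proof that $\eta$ is extendible (see~\cite{BonnetPouzet,DHLS}).  As far as we know, the $\sigma$-ideal and the theorems about it are new.

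Section~\ref{sec-background} fixes the background.  Section~\ref{sec-negligible} introduces negligible sets, and Section~\ref{sec-generic} introduces generic linear extensions.  Sections~\ref{sec-wf} and~\ref{sec-scattered} contain the main arguments for $\omega^*$ and $\eta$, respectively.  Section~\ref{sec-models} builds the models, derives the separations, and lists some questions.

\section{Reverse mathematics background}\label{sec-background}

We refer to~\cite{Simpson} for the systems $\rca$, $\wkl$, $\aca$, $\sac$, $\atr$, and $\pica$.  All of our models are $\omega$-models, so $\Nb$ denotes the standard natural numbers.  We write $\sigma \preceq \tau$ if the string $\sigma$ is an initial segment of the string or function $\tau$, and we write $\sigma^\smf\tau$ for concatenation.

An \emph{ideal} is a countable non-empty family $\M$ of subsets of $\Nb$ that is closed under join and Turing reducibility.  The ideals are the countable $\omega$-models of $\rca$.  We identify functions with their graphs, and we write $\M[G]$ for the ideal generated by $\M$ and $G$.  A set is \emph{$\M$-c.e.}\ if it is c.e.\ relative to a member of $\M$.  A \emph{$\Pi^0_1(\M)$ class} is a subset of Cantor space that is $\Pi^0_1$ relative to a member of $\M$.  Call $\M$ a \emph{Scott ideal} if every non-empty $\Pi^0_1(\M)$ class has a member in $\M$, that is, if $\M \models \wkl$.  By compactness, emptiness of a $\Pi^0_1$ class is a c.e.\ property of its index, relative to the oracle that defines it.

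Partial orders have subsets of $\Nb$ as their domains.  A \emph{downset} is a downward-closed subset, and $A\da$ is the downset generated by $A$.  Fix a computable one-to-one enumeration $q_0, q_1, \dots$ of $\Qb$.  For a partial order $P$, let
\begin{align*}
\Desc(P) &= \{f \in P^\Nb : \forall i \; (f(i+1) <_P f(i))\},\\
\Emb(P) &= \{f \in P^\Nb : \forall i \, \forall j \; (q_i < q_j \rightarrow f(i) <_P f(j))\}.
\end{align*}
We view members of $\Emb(P)$ as maps on $\Qb$.  An ideal $\M$ satisfies $\extw$ if every partial order $P \in \M$ with $\Desc(P) \cap \M = \emptyset$ has a linear extension $L \in \M$ with $\Desc(L) \cap \M = \emptyset$.  The statement $\exte$ is the same with $\Emb$ in place of $\Desc$.

\begin{Theorem}[\cite{DHLS}]\label{thm-DHLS}
$\extw$ is provable in $\aca$, implies $\wkl$ over $\rca$, and is not provable in $\wkl$.
\end{Theorem}

The principle $\ads$ says that every infinite linear order has an infinite ascending or descending sequence.  The principle $\sads$ is its restriction to orders in which every element has finitely many predecessors or finitely many successors.  Ramsey's theorem for pairs $\rt$ implies the chain/antichain principle $\cac$, which implies $\ads$ (see~\cite{HirschfeldtShore}).  By the \emph{Rival--Sands theorem} we mean the statement that every infinite partial order of finite width has an infinite chain $C$ such that every element is comparable with no member of $C$ or with infinitely many.  It is equivalent to $\ads$ plus $\Sigma^0_2$ induction over $\rca$~\cite{FMSS}.

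\section{From forcing questions to negligible sets}\label{sec-negligible}

Many forcing notions come with a c.e.\ test that decides whether the generic is to be put inside or outside a given effectively open set.  We abstract this test, and we call a set of functions elusive if it admits no such test.

\begin{Definition}\label{def-gauge}
Let $\M$ be an ideal.  The following notions are all taken \emph{over $\M$}.
\begin{itemize}
\item A \emph{code} is an $\M$-c.e.\ set $U \subseteq \Str$.  Let $[U] = \{f \in \Nb^\Nb : \exists \sigma \in U \; (\sigma \preceq f)\}$.

\medskip

\item Let $W$ be a set of pairs $\la n, F \ra$ with $n \in \Nb$ and $F \subseteq \Str$ finite.  Write $W \vdash_n U$ if $\la n, F \ra \in W$ for some $F \subseteq U$.  Call $W$ a \emph{gauge} if it is $\M$-c.e., $W \nvdash_0 \emptyset$, and $W \vdash_n \Str$ for every $n$.

\medskip

\item A gauge $W$ is a \emph{gauge for} $\N \subseteq \Nb^\Nb$ if, for all $n$ and all codes $U$ and $V$,
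\begin{align*}
W \vdash_{n+1} V \text{ and } W \nvdash_n U \quad\Longrightarrow\quad (\N \cap [V]) \setminus [U] \neq \emptyset.
\end{align*}

\item A set is \emph{elusive} if there is no gauge for it.  A set is \emph{negligible} if it is a countable union of elusive sets.
\end{itemize}
\end{Definition}

The index $n$ may be thought of as a level of confidence.  The levels are needed because of the argument in Section~\ref{sec-wf}.  The empty set is elusive, and so is every subset of an elusive set.  Hence the negligible sets form a $\sigma$-ideal.  We use elusiveness in the following form.  If $\N$ is elusive and $W$ is any gauge, then there are an $n$ and codes $U$ and $V$ such that
\begin{align}\label{eq-elusive}
W \vdash_{n+1} V, \qquad W \nvdash_n U, \qquad\text{and}\qquad \N \cap [V] \subseteq [U].
\end{align}

\begin{Lemma}\label{lem-basic}
Let $W$ be a gauge for $\N$, and let $X$ be a code.
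\begin{enumerate}[(1)]
\item If $\N \subseteq [X]$, then $W \vdash_n X$ for every $n$.
\item If $W \vdash_1 X$, then $\N \cap [X] \neq \emptyset$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), take $V = \Str$ and $U = X$ in the definition.  For (2), take $V = X$ and $U = \emptyset$.
\end{proof}

\begin{Lemma}\label{lem-examples}
Let $\M$ be an ideal.
\begin{enumerate}[(1)]
\item\label{it-nomember} A set that is elusive over $\M$ has no member in $\M$.
\item\label{it-cone} If $g \notin \M$, then $\{g\}$ is elusive over $\M$.
\item\label{it-dom} If no $h \in \M$ satisfies $\forall k \, (h(k) \geq g(k))$, then $\{f : \forall k \, (f(k) \geq g(k))\}$ is elusive over $\M$.
\item\label{it-stable} If $Q \in \M$ is a linear order of type $\omega + \omega^*$ and $\Desc(Q) \cap \M = \emptyset$, then $\Desc(Q)$ is elusive over $\M$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For~\ref{it-nomember}, if $f \in \N \cap \M$, then $\{\la n, F \ra : f \in [F]\}$ is a gauge for $\N$.  For the other items, suppose that $W$ is a gauge for the set in question, and apply Lemma~\ref{lem-basic}.

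In~\ref{it-cone}, we have $\sigma \preceq g$ if and only if $W \vdash_1 \{\sigma\}$, so $g \in \M$.

In~\ref{it-dom}, for each $k$ we can search for a finite set $F$ of strings of length $k+1$ with $\la 1, F \ra \in W$.  Then $h(k) = \max\{\sigma(k) : \sigma \in F\}$ is at least $g(k)$, and $h \in \M$.

In~\ref{it-stable}, let $U_x$ be the set of strings with an entry $\leq_Q x$.  Every descending sequence lies in the $\omega^*$-part of $Q$ and is coinitial there.  So $x$ is in the $\omega^*$-part if and only if $W \vdash_1 U_x$.  Thus the $\omega^*$-part is $\M$-c.e., and it contains a descending sequence in $\M$.
\end{proof}

Next we show that elusiveness survives the addition of almost any function.  An \emph{operator} over $\M$ is an $\M$-c.e.\ set $W$ of triples $\la \sigma, n, F \ra$.  For a string or function $G$, let
\begin{align*}
W^G = \{\la n, F \ra : \exists \sigma \preceq G \; (\la \sigma, n, F \ra \in W)\}.
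\end{align*}
There are countably many operators over $\M$, and every gauge over $\M[G]$ has the form $W^G$.

\begin{Lemma}\label{lem-transfer}
Let $\FF$ be a countable family of sets that are elusive over $\M$.  The set of $G \in \Nb^\Nb$ such that some member of $\FF$ is not elusive over $\M[G]$ is negligible over $\M$.
\end{Lemma}

\begin{proof}
Fix $\N \in \FF$ and an operator $W$.  Let $\B$ be the set of $G$ such that $W^G$ is a gauge for $\N$ over $\M[G]$.  It suffices to show that $\B$ is elusive over $\M$.  Suppose that $W_1$ is a gauge for $\B$.

For a code $U$ over $\M$, let $U^{(n)} = \{\sigma : W^\sigma \vdash_n U\}$.  This is a code over $\M$, and $G \in [U^{(n)}]$ if and only if $W^G \vdash_n U$.  Let $W_2 = \{\la n, F \ra : W_1 \vdash_{n+1} F^{(n)}\}$.  Then $W_2$ is $\M$-c.e.  As $U^{(n)}$ is the directed union of the sets $F^{(n)}$ for finite $F \subseteq U$, we have
\begin{align*}
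W_2 \vdash_n U \quad\Longleftrightarrow\quad W_1 \vdash_{n+1} U^{(n)}.
\end{align*}
The set $\B$ is disjoint from $[\emptyset^{(0)}]$ and is contained in every $[(\Str)^{(n)}]$.  So $W_2$ is a gauge by Lemma~\ref{lem-basic}.

Suppose that $W_2 \vdash_{n+1} V$ and $W_2 \nvdash_n U$.  Then $W_1 \vdash_{n+2} V^{(n+1)}$ and $W_1 \nvdash_{n+1} U^{(n)}$.  Hence some $G \in \B$ satisfies $W^G \vdash_{n+1} V$ and $W^G \nvdash_n U$, and therefore $(\N \cap [V]) \setminus [U] \neq \emptyset$.  Thus $W_2$ is a gauge for $\N$ over $\M$, which is a contradiction.
\end{proof}

Elusiveness also survives unions of increasing sequences of ideals.  Indeed, a gauge for $\N$ over $\bigcup_i \M_i$ is $\M_i$-c.e.\ for some $i$, and it is then a gauge for $\N$ over $\M_i$.

\begin{Lemma}\label{lem-Scott}
Let $\FF$ be a countable family of sets that are elusive over $\M$.  There is a Scott ideal $\M' \supseteq \M$ over which every member of $\FF$ is elusive.
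\end{Lemma}

\begin{proof}
Let $\mathcal{C}$ be a non-empty $\Pi^0_1(\M)$ class, and let $\N$ be elusive.  The set $W = \{\la n, F \ra : \mathcal{C} \subseteq [F]\}$ is a gauge, and $W \vdash_n U$ if and only if $\mathcal{C} \subseteq [U]$.  For $U$ and $V$ as in~\eqref{eq-elusive}, the class $\mathcal{C} \setminus [U]$ is a non-empty $\Pi^0_1(\M)$ class disjoint from $\N$.  Iterating this step and using compactness, we see that $\mathcal{C}$ is not negligible.

By Lemma~\ref{lem-transfer}, some $G \in \mathcal{C}$ keeps every member of $\FF$ elusive over $\M[G]$.  Add such members one at a time, dovetailing over the classes of all the ideals produced, and take the union.
\end{proof}

\section{Generic linear extensions}\label{sec-generic}

Throughout Sections~\ref{sec-generic}--\ref{sec-scattered}, $\M$ is a Scott ideal and $P \in \M$ is an infinite partial order.  We build a linear extension of $P$ by repeatedly cutting $P$ into finitely many convex pieces and ordering the pieces.  The cuts carry labels, which matter only in Section~\ref{sec-scattered}.

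\begin{Definition}
Adjoin to $P$ a least element $-\infty$ and a greatest element $+\infty$.
\begin{itemize}
\item An \emph{interval} is a pair $a <_P b$ from the enlarged order.  We write $(a,b)$ both for the pair and for the set $\{x \in P : a <_P x <_P b\}$.

\medskip

\item A \emph{move} consists of a function $c \colon P \to \{0,1,2\}$ and an interval $J$, its \emph{label}, with $c^{-1}(1) \subseteq J$.  The \emph{address} of $x \in P$ under a sequence of moves is the sequence of their values at $x$.

\medskip

\item A \emph{condition} is a finite sequence of moves from $\M$ such that if $x \leq_P y$, then the address of $x$ is lexicographically at most the address of $y$.  A \emph{cell} of a condition is a non-empty set consisting of all elements with a given address.  Cells are convex in $P$, and they are linearly ordered by their addresses.

\medskip

\item $\Omega$ is the set of infinite sequences of moves all of whose finite initial segments are conditions.  It has the topology generated by the sets $\Omega_s = \{G \in \Omega : s \preceq G\}$.
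\end{itemize}
\end{Definition}

There are countably many moves in $\M$, so $\Omega$ is a non-empty Polish space.  Two kinds of moves are order-preserving on all of $P$ and so can be appended to any condition.
\begin{itemize}
\item The \emph{move of a downset} $Y \in \M$ is $0$ on $Y$ and $2$ elsewhere, and has label $(-\infty,+\infty)$.  We write $s + Y$ for $s$ followed by this move.
\item The \emph{move of an interval} $(a,b)$ is $1$ on $(a,b)$, is $0$ on the other elements strictly below $b$, is $2$ elsewhere, and has label $(a,b)$.
\end{itemize}
Let $\Omega^*$ be the comeager set of those $G \in \Omega$ that contain the move of every interval and the move of $\{a\}\da$ for every $a \in P$.  For $G \in \Omega^*$, distinct elements have distinct addresses.  The lexicographic order on addresses therefore defines a linear extension $L_G$ of $P$.  Every cell of every initial segment of $G$ is convex in $L_G$.

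The \emph{table of size $N$} of $G$ records the labels of the first $N$ moves and their values on $P \cap \{0, \dots, N-1\}$.  We call these elements of $P$ \emph{visible}.  We identify $G$ with the function that sends $N$ to its table of size $N$, and we identify a table with the initial segment of that function that it determines.  Thus $\Omega \subseteq \Nb^\Nb$, each set $\Omega \cap [U]$ is open in $\Omega$, and $L_G \in \M[G]$ for $G \in \Omega^*$.

A table of size at least $|s|$ is \emph{admissible for $s$} if it agrees with $s$ and satisfies the defining requirements of moves and conditions on the visible elements.  Admissibility is decidable from $P$ and a finite part of $s$.  It makes sense even if the moves of $s$ are not in $\M$.  Every sufficiently large table of a member of $\Omega_s$ is admissible for $s$.  The converse is as follows.

\begin{Lemma}\label{lem-realize}
Let $\theta$ be a table admissible for a condition $s$.  For each cell $K$ of $s$, let
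\begin{align*}
H_K = \{x : y \leq_P x \leq_P y' \text{ for some visible } y, y' \in K\}.
\end{align*}
There is a condition $t \succeq s$ such that every $G \in \Omega_t$ has the table $\theta$, and such that every $H_K$ is convex in $L_G$ whenever $G \in \Omega_t \cap \Omega^*$.
\end{Lemma}

\begin{proof}
We define the new moves separately on each cell $K$, and we give them the labels recorded in $\theta$.  Let $K^+$ be the set of elements of $K$ that are not $\leq_P$ any visible element of $K$, and let $K^- = K \setminus (H_K \cup K^+)$.  Within $K$, the set $K^-$ is downward-closed and the set $K^+$ is upward-closed.  Every new move is $0$ on $K^-$ and $2$ on $K^+$.

On $H_K$, we define the moves in turn.  Let $c_0$ be the next function recorded in $\theta$.  Given $x \in H_K$, consider the visible elements that so far have the same address as $x$.  Put $c(x) = 2$ if there is no such element $y' \geq_P x$ with $c_0(y') \leq 1$.  Put $c(x) = 1$ if $y \leq_P x \leq_P y'$ for such elements $y$ and $y'$ with $c_0(y) = c_0(y') = 1$.  Otherwise put $c(x) = 0$.

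By admissibility, $c_0$ is order-preserving on the visible elements with a given address, so $c$ agrees with $c_0$ on visible elements.  The set $c^{-1}(1)$ lies in the label because intervals are convex.  Suppose that $x \leq_P x'$ in $H_K$ have the same address so far.  If $c(x) = 2$, then $c(x') = 2$.  If $c(x) = 1$ and $c(x') \neq 2$, then $y \leq_P x' \leq_P y'$ for visible elements of that address with $c_0(y) = 1$ and $c_0(y') \leq 1$.  Then $c_0(y') = 1$, so $c(x') = 1$.  Thus addresses remain order-preserving.

After all the moves of $\theta$ have been defined, append one more, with label $(-\infty,+\infty)$, that is $0$, $1$, and $2$ on $K^-$, $H_K$, and $K^+$, respectively.  All the new moves are computable from $P$ and $s$, so we obtain a condition $t$.  In every $L_G$ with $G \in \Omega_t \cap \Omega^*$, the set $K^-$ precedes $H_K$, which precedes $K^+$.
\end{proof}

\begin{Lemma}\label{lem-meager}
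Every set that is negligible over $\M$ meets $\Omega$ in a meager set.
\end{Lemma}

\begin{proof}
Let $\N$ be elusive, and let $s$ be a condition.  By Lemma~\ref{lem-realize}, the set $W = \{\la n, F \ra : \Omega_s \cap [F] \neq \emptyset\}$ is $\M$-c.e., and so it is a gauge.  For $U$ and $V$ as in~\eqref{eq-elusive}, the set $\Omega_s \cap [V]$ is non-empty and open, and it is disjoint from $[U]$ and hence from $\N$.  Thus $\N \cap \Omega$ is nowhere dense.
\end{proof}

\begin{Definition}
A set $\X \subseteq \Omega^* \times \Nb^\Nb$ is \emph{small} if its section $\X_G = \{D : (G,D) \in \X\}$ is negligible over $\M[G]$ for comeager many $G$.  Otherwise $\X$ is \emph{large}.
\end{Definition}

The small sets form a $\sigma$-ideal.  The next lemma is our only way of using largeness.

\begin{Lemma}\label{lem-guide}
Let $\X$ be large.  There are a condition $s$ and an operator $W$ over $\M$ for which the following hold.  Here $t \succeq s$ is any condition, $n \in \Nb$, and $U^G$ and $V^G$ are any codes over $\M[G]$.
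\begin{enumerate}[(1)]
\item\label{it-g1} No $G \in \Omega_s$ satisfies $W^G \vdash_0 \emptyset$.
\item\label{it-g2} If $\X_G \subseteq [V^G]$ for all $G \in \Omega_t$, then some $G \in \Omega_t$ satisfies $W^G \vdash_n V^G$.
\item\label{it-g3} If all $G \in \Omega_t$ satisfy $W^G \vdash_{n+1} V^G$ and $W^G \nvdash_n U^G$, then the set of $(G,D) \in \X$ with $G \in \Omega_t$ and $D \in [V^G] \setminus [U^G]$ is large.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider a $G$ for which $\X_G$ is not negligible over $\M[G]$.  Remove from $\X_G$ the countably many negligible sets of the form $(\X_G \cap [V]) \setminus [U]$, where $U$ and $V$ are codes over $\M[G]$.  What remains is not elusive, so there is a gauge $W^G$ for it.  This gauge is a gauge for $\X_G$, and it is \emph{strong}: if $W^G \vdash_{n+1} V$ and $W^G \nvdash_n U$, then $(\X_G \cap [V]) \setminus [U]$ is not negligible.

There are countably many operators.  So for one operator $W$, the set $\mathcal{G}$ of those $G$ for which $W^G$ is a strong gauge for $\X_G$ is non-meager.  There is an $s$ such that $\mathcal{G}$ is non-meager in $\Omega_t$ for every $t \succeq s$.  Otherwise $\mathcal{G}$ would be meager in a dense open set.

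Item~\ref{it-g1} holds because the set of $G$ with $W^G \vdash_0 \emptyset$ is open and disjoint from $\mathcal{G}$.  For item~\ref{it-g2}, apply Lemma~\ref{lem-basic} to any $G \in \mathcal{G} \cap \Omega_t$.  For item~\ref{it-g3}, the section at every $G \in \mathcal{G} \cap \Omega_t$ is not negligible.
\end{proof}

We call such a pair $(s,W)$ a \emph{guide} for $\X$.  It remains a guide if $s$ is extended.  By items~\ref{it-g1} and~\ref{it-g2} with $V^G = \emptyset$, the set $\X$ contains pairs $(G,D)$ with $G \in \Omega_s$.

\section{Well-founded linear extensions}\label{sec-wf}

The goal of this section is the following theorem.

\begin{Theorem}\label{thm-wf}
If $\Desc(P)$ is negligible over $\M$, then $\Desc(L_G)$ is negligible over $\M[G]$ for comeager many $G \in \Omega^*$.
\end{Theorem}

Let $G \in \Omega^* \cap \Omega_s$ and $D \in \Desc(L_G)$.  Almost all entries of $D$ lie in a single cell of $s$, and we say that $D$ \emph{settles} in that cell.  We build a descending sequence in $P$ by following the cells in which a large set of such $D$ settle.  The difficulty is that settling in a cell is not an open condition, because $D$ may drop to a lower cell at any time.  We therefore first find a cell from which $D$ can be prevented from dropping.  Then we move the elements that interest us to the bottom of that cell.

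\begin{Definition}
A \emph{descending stage} is a triple $(\tau, K, \X)$ with the following properties.
\begin{itemize}
\item $\tau$ is a finite descending sequence in $P$.
\item $K$ is a cell of some condition $s_0$, and every element of $K$ is strictly below every entry of $\tau$ in $P$.
\item $\X$ is a large set of pairs $(G,D)$ such that $G \in \Omega_{s_0}$ and $D \in \Desc(L_G)$ settles in $K$.
\end{itemize}
\end{Definition}

\begin{Lemma}\label{lem-wfstep}
Let $(\tau, K, \X)$ be a descending stage, and let $\N$ be elusive over $\M$.  There is a descending stage $(\tau^\smf\rho, K', \X')$ such that $\rho$ is a non-empty sequence in $K$, $K' \subseteq K$, and $\N$ contains no $E \in \Desc(P)$ that extends $\tau^\smf\rho$ and has all its remaining entries in $K'$.
\end{Lemma}

\begin{proof}
Let $(s,W)$ be a guide for $\X$.  The conditions $s$ and $s_0$ are compatible, so we may assume that $s \succeq s_0$.  Suppose that $s$ has $m$ cells, and let $S_k$ be the union of the first $k$ of them.  For $I \subseteq P$, let $\En(I)$ be the set of strings with an entry in $I$.  Say that a condition $t$ \emph{rejects $I$ at level $n$} if no $G \in \Omega_t$ satisfies $W^G \vdash_n \En(I)$.

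\medskip

\emph{Choosing a cell.}  Call $k \leq m$ \emph{low} if $S_k$ is rejected at some level by some $t \succeq s$ whose new moves all take the value $2$ outside $S_k$.  By Lemma~\ref{lem-guide}~\ref{it-g1} and~\ref{it-g2}, the number $0$ is low and the number $m$ is not.  Fix a low $k$ such that $k+1$ is not low, and fix a condition $t$ and a level $n_0$ witnessing that $k$ is low.  The set $C = S_{k+1} \setminus S_k$ is a cell of both $s$ and $t$.

As $k+1$ is not low, $t$ does not reject $S_{k+1}$ at level $n_0 + 1$.  So some extension of $t$ ensures that $W^G \vdash_{n_0+1} \En(S_{k+1})$.  By Lemma~\ref{lem-guide}~\ref{it-g3}, some $(G,D) \in \X$ with $G \in \Omega_t$ is such that $D$ has an entry in $S_{k+1}$ and none in $S_k$.  This $D$ settles in $C$.  It also settles in $K$, so $C \subseteq K$.

\medskip

\emph{Defining a gauge.}  An \emph{$n$-tower} is a sequence $\vec I = (I_0, \dots, I_n)$ of downsets of $P$, not necessarily in $\M$, such that
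\begin{align*}
S_k \subseteq I_0 \subseteq \dots \subseteq I_n \subseteq S_{k+1}.
\end{align*}
Write $t + \vec I$ for $t + I_0 + \dots + I_n$.  Call $\vec I$ \emph{blocking} if no table $\theta$ admissible for $t + \vec I$ satisfies $W^\theta \vdash_{n_0 + n} \En(I_n)$.  The blocking $n$-towers form a $\Pi^0_1(\M)$ class, uniformly in $n$.

Suppose that $\vec I \in \M$, so that $t + \vec I$ is a condition.  By Lemma~\ref{lem-realize}, $\vec I$ is blocking exactly when $t + \vec I$ rejects $I_n$ at level $n_0 + n$.  Also, because $C$ is a cell of $t$, every $I_j$ is an initial segment of $L_G$ for every $G \in \Omega^*$ extending $t + \vec I$.

For a code $U$, let $\Last(U)$ be the set of last entries of those non-empty $P$-descending sequences $\rho$ in $C$ for which $\tau^\smf\rho$ has an initial segment in $U$.  Define
\begin{align*}
W_* = \{\la n, F \ra : \text{no blocking $n$-tower satisfies $\Last(F) \subseteq I_n$}\}.
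\end{align*}
By compactness, $W_*$ is $\M$-c.e., and $W_* \vdash_n U$ if and only if no blocking $n$-tower satisfies $\Last(U) \subseteq I_n$.

The $0$-tower $(S_k)$ is blocking, so $W_* \nvdash_0 \emptyset$.  Next, $\Last(\Str) = C$.  If there were a blocking $n$-tower with $I_n = S_{k+1}$, then there would be one in the Scott ideal $\M$, and $k+1$ would be low.  So $W_* \vdash_n \Str$ for all $n$.  Thus $W_*$ is a gauge.

\medskip

\emph{Extending the stage.}  Take $n$, $U$, and $V$ as in~\eqref{eq-elusive} for $W_*$ and $\N$.  As $W_* \nvdash_n U$, there is a blocking $n$-tower $(I_0, \dots, I_n) \in \M$ with $\Last(U) \subseteq I_n$.  As $W_* \vdash_{n+1} V$, compactness gives a finite $A \subseteq \Last(V)$ that is not contained in the top set of any blocking $(n+1)$-tower.  Let $I_{n+1} = I_n \cup A\da$.  Then $(I_0, \dots, I_{n+1})$ is an $(n+1)$-tower in $\M$ that is not blocking.  Hence there is a condition $u \succeq t + I_0 + \dots + I_{n+1}$ such that every $G \in \Omega_u$ satisfies
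\begin{align*}
W^G \vdash_{n_0+n+1} \En(I_{n+1}) \qquad\text{and}\qquad W^G \nvdash_{n_0+n} \En(I_n).
\end{align*}
The second assertion holds because $u$ extends $t + I_0 + \dots + I_n$.  We may assume that $u$ also contains the move of the downset $\{x : x <_P a\}$ for each $a \in A$.

By Lemma~\ref{lem-guide}~\ref{it-g3}, there is a large set of pairs $(G,D) \in \X$ such that $G \in \Omega_u$ and $D$ has an entry in $I_{n+1}$ but none in $I_n$.  Each such $D$ settles in a cell of $u$ contained in $I_{n+1} \setminus I_n$.  So for one such cell $K'$, the set $\X'$ of those pairs for which $D$ settles in $K'$ is large.  Note that $K' \subseteq C \subseteq K$.

The cell $K'$ is infinite and is contained in $A\da$, so some element of $K'$ is strictly below some $a \in A$.  By the choice of $u$, every element of $K'$ is strictly below $a$.  Let $\rho$ witness that $a \in \Last(V)$.  Then $(\tau^\smf\rho, K', \X')$ is a descending stage.

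Finally, suppose that $E \in \Desc(P)$ extends $\tau^\smf\rho$ and has all its remaining entries in $K'$.  Then $E \in [V]$.  If $E$ were in $[U]$, then almost all of its entries would be in $\Last(U) \subseteq I_n$, whereas $K' \cap I_n = \emptyset$.  So $E \in [V] \setminus [U]$, and therefore $E \notin \N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-wf}]
Write $\Desc(P) = \bigcup_i \N_i$, where each $\N_i$ is elusive.  Suppose that the set $\X = \{(G,D) : G \in \Omega^* \text{ and } D \in \Desc(L_G)\}$ is large.  Then $(\emptyset, P, \X)$ is a descending stage.  Apply Lemma~\ref{lem-wfstep} to $\N_0, \N_1, \dots$ in turn.  The union of the resulting finite sequences is a member of $\Desc(P)$ that lies in no $\N_i$, which is a contradiction.
\end{proof}

\section{Scattered linear extensions}\label{sec-scattered}

We now prove the analogous theorem for $\eta$.

\begin{Theorem}\label{thm-scattered}
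If $\Emb(P)$ is negligible over $\M$, then $\Emb(L_G)$ is negligible over $\M[G]$ for comeager many $G \in \Omega^*$.
\end{Theorem}

In this section, all pairs $(G,D)$ satisfy $G \in \Omega^*$ and $D \in \Emb(L_G)$.  A \emph{rational interval} is a non-empty open interval of $\Qb$.  Say that $D$ \emph{occupies} a set $X \subseteq P$ if it maps some rational interval into $X$.  For a set $\X$ of pairs, let $\X[X] = \{(G,D) \in \X : D \text{ occupies } X\}$.  A condition has finitely many cells, and they are convex in $L_G$.  This gives the following fact.
\begin{itemize}
\item[$(\star)$] If $D$ occupies $X$ and $s \preceq G$, then $D$ occupies $X \cap K$ for some cell $K$ of $s$.
\end{itemize}

The labels make occupation an open condition.  For a set $\II$ of intervals, let $\Occ^G(\II)$ be the set of strings with two distinct entries $x, y \in P$ such that, for some $i$, the label of move $i$ of $G$ is in $\II$, the moves $0, \dots, i$ take the same values at $x$ and at $y$, and move $i$ takes the value $1$ at $x$.  Then
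\begin{align}\label{eq-occ}
D \in [\Occ^G(\II)] \quad\Longleftrightarrow\quad D \text{ occupies some member of } \II.
\end{align}
For the forward direction, $D$ occupies the cell containing $x$ and $y$, which lies in the label.  For the reverse direction, apply $(\star)$ to an initial segment of $G$ that ends with the move of the occupied interval.

To build an embedding into $P$, we must be able to split an interval in two.  The two halves need not be occupied by the same $D$.

\begin{Lemma}\label{lem-split}
If $\X[(a,b)]$ is large, then there is an $x \in (a,b)$ such that $\X[(a,x)]$ and $\X[(x,b)]$ are both large.
\end{Lemma}

\begin{proof}
Suppose not.  Let $I$ be obtained from $\{x \in P : x <_P b\}$ by removing those $x \in (a,b)$ for which $\X[(a,x)]$ is large.  Then $I$ is a downset, although it need not be in $\M$.  For $x \in (a,b)$, the set $\X[(a,x)]$ is small if $x \in I$, and the set $\X[(x,b)]$ is small if $x \notin I$.

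Let $(s,W)$ be a guide for $\X[(a,b)]$ such that $s$ contains the move of $(a,b)$.  For any downset $Y$, let $\Two(Y)$ be the set of strings with two distinct entries in $(a,b)$ that have the same address under $s + Y$.  Call $Y$ \emph{good} if there are a table $\theta$ admissible for $s + Y$ and a finite $F \subseteq \Two(Y)$ such that $W^\theta \vdash_1 F$ and every element of $P$ occurring in $F$ is visible in $\theta$.

By $(\star)$ and Lemma~\ref{lem-guide}~\ref{it-g2}, every downset in $\M$ is good.  The downsets that are not good form a $\Pi^0_1(\M)$ class, which must therefore be empty.  So $I$ is good.  Fix witnesses $\theta$ and $F$, and let $Y$ be the downset generated by the visible elements of $I$.  Then $Y \in \M$, and $Y$ agrees with $I$ on the visible elements.  Hence $\theta$ and $F$ also witness that $Y$ is good.

Apply Lemma~\ref{lem-realize} to $s + Y$ and $\theta$ to obtain a condition $t$.  By Lemma~\ref{lem-guide}~\ref{it-g1} and~\ref{it-g3}, there is a large set of pairs $(G,D) \in \X$ with $G \in \Omega_t$ and $D \in [F]$.  Such a $D$ has two visible entries in some cell $K \subseteq (a,b)$ of $s + Y$.  As $H_K$ is convex in $L_G$, it follows that $D$ occupies $H_K$.  Apart from finitely many points, $H_K$ is the union of the intervals $(y,y')$ with $y$ and $y'$ visible in $K$.  Apply $(\star)$ to an initial segment of $G$ that contains the moves of these finitely many intervals.  This shows that $D$ occupies one of them.

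Consequently, there are visible elements $y <_P y'$ in a single cell $K \subseteq (a,b)$ of $s + Y$ such that $\X[(y,y')]$ is large.  Then $\X[(a,y')]$ and $\X[(y,b)]$ are large, so $y' \notin I$ and $y \in I$.  But $y$ and $y'$ are both in $Y$ or both outside $Y$, and $Y$ agrees with $I$ on them.  This is a contradiction.
\end{proof}

A \emph{partial embedding} is a string $\tau$ of elements of $P$ such that $\tau(i) <_P \tau(j)$ whenever $i, j < |\tau|$ and $q_i < q_j$.  Its \emph{gaps} are the $|\tau| + 1$ intervals determined by consecutive members of the chain formed by its entries and $\pm\infty$.  An interval $(a',b')$ is \emph{within} $(a,b)$ if $a \leq_P a'$ and $b' \leq_P b$.  An interval is within at most one gap of $\tau$.

\begin{Definition}
A \emph{dense stage} consists of a partial embedding $\tau$ and, for each gap $J$ of $\tau$, a large set $\X_J$ of pairs $(G,D)$ such that $D$ occupies $J$.  A dense stage $(\tau', (\X'_{J'}))$ \emph{extends} $(\tau, (\X_J))$ if $\tau' \succeq \tau$ and $\X'_{J'} \subseteq \X_J$ whenever $J'$ is within $J$.
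\end{Definition}

\begin{Lemma}\label{lem-scstep}
Let $\N$ be elusive over $\M$.  Every dense stage has an extension with the following property.  If a sequence of successive extensions of it has partial embeddings whose union $E$ is infinite, then $E \notin \N$.
\end{Lemma}

\begin{proof}
Let the stage be $(\tau, (\X_J))$.  For each gap $J$ of $\tau$, fix a guide $(s_J, W_J)$ for $\X_J$.  For a set $\II$ of intervals, let $\II|J$ be the set of its members that are within $J$.

Call $\II$ \emph{$n$-blocking} if there are no gap $J$ and no $G \in \Omega_{s_J}$ with $W_J^G \vdash_n \Occ^G(\II|J)$.  By Lemma~\ref{lem-realize}, a failure of this property is witnessed by an admissible table and a finite subset of $\II$.  So the $n$-blocking sets form a $\Pi^0_1(\M)$ class, uniformly in $n$.  Say that $\II$ \emph{hits} a code $U$ if every partial embedding $\tau' \succeq \tau$ with an initial segment in $U$ has a gap in $\II$.  This is also a $\Pi^0_1(\M)$ property of $\II$.  Define
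\begin{align*}
W_* = \{\la n, F \ra : \text{no $n$-blocking set hits $F$}\}.
\end{align*}
By compactness, $W_*$ is $\M$-c.e., and $W_* \vdash_n U$ if and only if no $n$-blocking set hits $U$.

The empty set is $0$-blocking by Lemma~\ref{lem-guide}~\ref{it-g1}, and it hits the empty code.  So $W_* \nvdash_0 \emptyset$.  A set that hits $\Str$ contains a gap $J$ of $\tau$.  It is then not $n$-blocking, by~\eqref{eq-occ} and Lemma~\ref{lem-guide}~\ref{it-g2}.  So $W_* \vdash_n \Str$ for all $n$.  Thus $W_*$ is a gauge.

Take $n$, $U$, and $V$ as in~\eqref{eq-elusive} for $W_*$ and $\N$.  There is an $n$-blocking set $\II \in \M$ that hits $U$.  For each gap $J$, let
\begin{align*}
\mathcal{Y}_J = \{(G,D) \in \X_J : D \text{ occupies no member of } \II|J\}.
\end{align*}
Let $\KK$ be the set of intervals $J'$ such that $J'$ is within a gap $J$ of $\tau$ and $\mathcal{Y}_J[J']$ is small.

We claim that $\KK$ is $(n+1)$-blocking.  If not, then there are a gap $J$, a finite $\KK_0 \subseteq \KK|J$, and a condition $t \succeq s_J$ such that every $G \in \Omega_t$ satisfies $W_J^G \vdash_{n+1} \Occ^G(\KK_0)$.  Every such $G$ also satisfies $W_J^G \nvdash_n \Occ^G(\II|J)$.  By~\eqref{eq-occ} and Lemma~\ref{lem-guide}~\ref{it-g3}, the set $\bigcup_{J' \in \KK_0} \mathcal{Y}_J[J']$ is large.  But it is a finite union of small sets.  This proves the claim.

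As $W_* \vdash_{n+1} V$, the set $\KK$ does not hit $V$.  So some partial embedding $\tau' \succeq \tau$ has an initial segment in $V$ and has no gap in $\KK$.  Each gap $J'$ of $\tau'$ is within a gap $J$ of $\tau$, and we put $\X'_{J'} = \mathcal{Y}_J[J']$.  These sets are large, so $(\tau', (\X'_{J'}))$ is a dense stage extending the given one.

Consider any further extension, with partial embedding $\tau''$.  Each gap $J''$ of $\tau''$ is within a gap $J$ of $\tau$, and $\mathcal{Y}_J[J'']$ is non-empty.  Hence $J'' \notin \II$.  As $\II$ hits $U$, the string $\tau''$ has no initial segment in $U$.  It follows that every $E$ as in the statement is in $[V] \setminus [U]$, and therefore $E \notin \N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-scattered}]
Write $\Emb(P) = \bigcup_i \N_i$, where each $\N_i$ is elusive.  Suppose that the set of all pairs $(G,D)$ is large.  Assigning this set to $(-\infty,+\infty)$ gives a dense stage with $\tau = \emptyset$.  Every dense stage has an extension whose partial embedding is longer by one.  To obtain it, apply Lemma~\ref{lem-split} to the gap that corresponds to the next rational.

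Alternate these extensions with applications of Lemma~\ref{lem-scstep} to $\N_0, \N_1, \dots$.  The union of the resulting partial embeddings is a member of $\Emb(P)$ that lies in no $\N_i$, which is a contradiction.
\end{proof}

\section{Models and separations}\label{sec-models}

We now iterate the results of the previous two sections.

\begin{Theorem}\label{thm-main}
Let $\M_0$ be an ideal, and let $\FF_0$ be a countable family of sets that are elusive over $\M_0$.  There is an ideal $\M \supseteq \M_0$ that satisfies $\wkl + \extw + \exte$ and over which every member of $\FF_0$ is elusive.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem-Scott}, we may assume that $\M_0$ is a Scott ideal.  We define Scott ideals $\M_0 \subseteq \M_1 \subseteq \cdots$ and countable families $\FF_0 \subseteq \FF_1 \subseteq \cdots$ such that every member of $\FF_i$ is elusive over $\M_i$.  At step $i$ we treat an infinite partial order $P \in \M_i$ and an operation $\mathcal{S} \in \{\Desc, \Emb\}$.  We arrange by bookkeeping that every such pair from $\bigcup_i \M_i$ is eventually treated.

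Let $\B$ be the set of $G$ such that some member of $\FF_i$ is not elusive over $\M_i[G]$.  By Lemma~\ref{lem-transfer}, $\B$ is negligible over $\M_i$.  There are two cases.
\begin{itemize}
\item Suppose that $\mathcal{S}(P)$ is not negligible over $\M_i$.  Choose $G \in \mathcal{S}(P) \setminus \B$, and let $\FF_{i+1} = \FF_i$.

\medskip

\item Suppose that $\mathcal{S}(P)$ is negligible over $\M_i$.  Form the space $\Omega$ from $\M_i$ and $P$.  By Lemma~\ref{lem-meager} and Theorem~\ref{thm-wf} or~\ref{thm-scattered}, there is a $G \in \Omega^* \setminus \B$ such that $\mathcal{S}(L_G)$ is a union of countably many sets that are elusive over $\M_i[G]$.  Obtain $\FF_{i+1}$ by adding these sets to $\FF_i$.
\end{itemize}
In both cases, every member of $\FF_{i+1}$ is elusive over $\M_i[G]$.  Let $\M_{i+1} \supseteq \M_i[G]$ be given by Lemma~\ref{lem-Scott}.

The union $\M = \bigcup_i \M_i$ is a Scott ideal, and every member of $\bigcup_i \FF_i$ is elusive over $\M$.  Let $P \in \M$ be an infinite partial order with $\mathcal{S}(P) \cap \M = \emptyset$.  When $P$ and $\mathcal{S}$ were treated, the second case must have occurred.  Thus $P$ has a linear extension $L_G \in \M$ such that $\mathcal{S}(L_G)$ is a union of sets that are elusive over $\M$.  By Lemma~\ref{lem-examples}~\ref{it-nomember}, $\mathcal{S}(L_G) \cap \M = \emptyset$.  Both statements are trivial for finite partial orders.
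\end{proof}

\begin{Corollary}\label{cor-models}
Let $A_0, A_1, \dots$ be non-computable sets, and let $g_0, g_1, \dots$ be functions that are not bounded by any computable function.  There is an $\omega$-model of $\wkl + \extw + \exte$ that contains no $A_i$, contains no function that bounds any $g_i$, and does not satisfy $\sads$.
\end{Corollary}

\begin{proof}
By a theorem of Tennenbaum (see~\cite{HirschfeldtShore,Rosenstein}), there is a computable linear order $Q$ of type $\omega + \omega^*$ with no computable infinite ascending or descending sequence.  Let $Q^*$ be its reverse.  Let $\M_0$ be the ideal of computable sets.  Let $\FF_0$ consist of $\Desc(Q)$, $\Desc(Q^*)$, the singletons of the characteristic functions of the $A_i$, and the sets $\{f : \forall k \, (f(k) \geq g_i(k))\}$.  These sets are elusive over $\M_0$ by Lemma~\ref{lem-examples}.  The model given by Theorem~\ref{thm-main} contains no member of any of them.
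\end{proof}

For example, $\extw + \exte$ has an $\omega$-model in which every hyperarithmetical set is computable.

To see that $\exte$ is not provable in $\aca$, we use the theorem of Miller mentioned in the introduction.  We do not know of a published proof, so we supply one for the case that we need.

\begin{Proposition}[J.~Miller, see~\cite{MontalbanJullien}]\label{prop-Miller}
Every $\omega$-model of $\sac + \exte$ satisfies $\atr$.
\end{Proposition}

\begin{proof}
We work in the model and prove $\Sigma^1_1$ separation, which is equivalent to $\atr$~\cite[Theorem~V.5.1]{Simpson}.  Let $T^0_n$ and $T^1_n$ be trees that are not both ill-founded, for each $n$.  We need a set that contains every $n$ for which $T^0_n$ is ill-founded and no $n$ for which $T^1_n$ is ill-founded.

A \emph{node} of depth $k$ is a sequence $\la n_j, i_j, d_j, \pi_j \ra_{j < k}$, where $n_j \in \Nb$, $i_j \in \{0,1\}$, $d_j \in \{-,+\}$, and $\pi_j \in T^{i_j}_{n_j}$ has length $k - j$.  For $k > 0$, its \emph{type} is $\la n_{k-1}, i_{k-1}, d_{k-1} \ra$.  Its \emph{parent} is obtained by deleting the last quadruple and the last entry of each remaining $\pi_j$.  An infinite branch through a node of type $\la n, i, d \ra$ yields a path through $T^i_n$.

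The partial order $P$ has an element $y_{\nu,n,i}$ for each node $\nu$, each $n \in \Nb$, and each $i \in \{0,1\}$.  Let $R_\nu$ be the set of elements whose node is $\nu$ or a descendant of $\nu$.  Put $y_{\nu,n,i}$ below all of $R_{\nu'}$ for each child $\nu'$ of $\nu$ of type $\la n, i, + \ra$.  Put it above all of $R_{\nu'}$ for each child $\nu'$ of type $\la n, 1-i, - \ra$.  Then take the transitive closure.

A chain in $R_\nu$ is contained in a set $R_{\nu'} \cup \{y_{\nu,n,i}\} \cup R_{\nu''}$, where $\nu'$ and $\nu''$ are children of types $\la n, 1-i, - \ra$ and $\la n, i, + \ra$, and where $R_{\nu'}$ or $R_{\nu''}$ may be absent.  So if an embedding of $\Qb$ maps a rational interval into $R_\nu$, then it maps a smaller one into $R_{\nu'}$ for some child $\nu'$.  Iterating, we obtain an infinite branch through $\nu$.

Suppose that $\Qb$ embeds into $P$, and let $\nu$ be the deepest node such that $R_\nu$ contains the range.  As $\Qb$ has no endpoints, the range meets both of the sets $R_{\nu'}$ and $R_{\nu''}$ above, and each of them contains the image of a rational interval.  Then $T^0_n$ and $T^1_n$ are both ill-founded, which is impossible.  Thus $P$ is scattered, and it has a scattered linear extension $L$.

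We claim that $\{n : y_{\nu,n,0} <_L y_{\nu,n,1}\}$ is the desired set for some $\nu$.  If not, then by $\sac$ we can choose, for every $\nu$, numbers $n$ and $i$ and a path through $T^i_n$ such that $y_{\nu,n,1-i} <_L y_{\nu,n,i}$.  Starting from the empty node, give each node $\nu$ so far obtained two children $\nu^-$ and $\nu^+$, of types $\la n, i, - \ra$ and $\la n, i, + \ra$, taking all strings $\pi_j$ along the chosen paths.  Then
\begin{align*}
R_{\nu^-} <_P y_{\nu,n,1-i} <_L y_{\nu,n,i} <_P R_{\nu^+}.
\end{align*}
So the chosen elements $y_{\nu,n,i}$ form a copy of $\Qb$ in $L$, which is a contradiction.
\end{proof}

The next theorem summarizes the positions of the two statements.

\begin{Theorem}\label{thm-summary}
The following hold over $\rca$.
\begin{enumerate}[(1)]
\item $\extw$ lies strictly between $\wkl$ and $\aca$.
\item $\exte$ is incomparable with $\aca$.
\item $\wkl + \extw + \exte$ does not imply $\sads$.
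\item Each of $\extw$ and $\exte$ is incomparable with each of $\sads$, $\ads$, $\cac$, $\rt$, and the Rival--Sands theorem.
\end{enumerate}
\end{Theorem}

\begin{proof}
Item~(3) is by Corollary~\ref{cor-models}.  The system $\aca$ and all the principles listed in item~(4) imply $\sads$, so none of them follows from $\extw + \exte$.  Together with Theorem~\ref{thm-DHLS}, this gives item~(1).

The hyperarithmetical sets form an $\omega$-model of $\sac$ that does not satisfy $\atr$ (see~\cite[Sections~V.2 and~VIII.4]{Simpson}).  By Proposition~\ref{prop-Miller}, this model of $\aca$ does not satisfy $\exte$.  This gives item~(2), and it shows that none of the principles listed in item~(4) implies $\exte$.

Finally, Liu~\cite{Liu} constructed an $\omega$-model of $\rt$ that does not satisfy $\wkl$.  It satisfies all the principles listed in item~(4), and by Theorem~\ref{thm-DHLS} it does not satisfy $\extw$.
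\end{proof}

We close with some questions.  The construction in Theorem~\ref{thm-main} can promise that both a linear order and its reverse remain well-founded.  It therefore cannot be combined directly with steps that satisfy $\ads$.

\begin{Question}
Does $\ads + \extw$ imply $\aca$ over $\rca$?  Does $\rt + \extw + \exte$?
\end{Question}

Our models satisfy full induction, so they give no bound on first-order strength below that of Peano arithmetic.

\begin{Question}
What are the first-order consequences of $\extw$ and of $\exte$?
\end{Question}

By Theorem~\ref{thm-summary}, $\extw$ does not imply $\exte$.  We do not know about the converse.

\begin{Question}
Does $\exte$ imply $\extw$ over $\rca$?
\end{Question}

\end{document}
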